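\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\ba{\mathbf{a}}
\newcommand\bc{\mathbf{c}}
\newcommand\gD{\Delta}
\newcommand\cK{\mathcal{K}}
\newcommand\cW{\mathcal{W}}
\newcommand\wH{\widetilde{H}}
\newcommand\void{\varnothing}
\newcommand\pd{\operatorname{pd}}
\newcommand\Tor{\operatorname{Tor}}

\title[The size of resolutions of monomial ideals]{On the size of minimal and regular cellular resolutions of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

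\begin{document}

\begin{abstract}
We prove that the number $s$ of terms in the numerator of the multigraded Hilbert series of a monomial ideal bounds its minimal free resolution. Over any field, the length is at most $(\log_2 s)^2$ and the total rank is at most $\exp((\log s)^{2+o(1)})$, while no polynomial in $s$ bounds the rank. This follows from nearly sharp bounds in terms of the number of generators and the big height. We also show that every monomial ideal is resolved, over all fields at once, by a regular CW complex with $\exp(O((\log s)^3))$ cells.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We work in the polynomial ring $S=\kk[x_1,\dots,x_n]$ over a field $\kk$. Let $I\subset S$ be a monomial ideal, $G(I)$ its minimal set of monomial generators, and $N:=\#G(I)$. The {\em big height} $h$ of $I$ is the largest height of an associated prime of $S/I$. We write $\beta(S/I)$ for the sum of all the Betti numbers of $S/I$.

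We begin with the notion of a cellular resolution, which goes back to \cite{BPS,BS}. Suppose that each cell $e$ of a finite CW complex $X$ carries a label $\ba_e\in\NN^n$, and that $\ba_{e'}\le\ba_e$ whenever $e'$ meets the closure of $e$. Multiplying each incidence number $[e:e']$ by $x^{\ba_e-\ba_{e'}}$ turns the cellular chain complex of $X$ into a complex of $\ZZ^n$-graded free $S$-modules. If this complex resolves $I$, we say that $X$ {\em supports} a resolution of $I$. The complex $X$ is {\em regular} if its characteristic maps can be taken to be embeddings.

Stable ideals, and Borel fixed ideals in particular, are the model case. The minimal resolution of Eliahou and Kervaire \cite{EK} is supported by a regular CW complex, by Mermin \cite{M} and Clark \cite{C}. Okazaki and Yanagawa \cite{OY} proved the same for a modified resolution of Borel fixed ideals, and showed that both complexes are balls in the Cohen-Macaulay case. These complexes do not depend on $\kk$, have dimension $h-1$, and have at most $2^{h-1}N$ cells.

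For a general monomial ideal this picture breaks down. The Betti numbers depend on $\kk$, and $h$ does not bound the projective dimension. Discrete Morse theory gives minimal cellular resolutions in many cases \cite{BaWe}, but there are minimal resolutions that no regular CW complex supports \cite{RW}, and some that no CW complex supports \cite{V}. So one would like to know how much of the stable case survives {\em approximately}. How large can the minimal resolution be? How much can it change with the field? How many cells does a regular CW complex need in order to resolve $I$?

The classical general estimates are Taylor's bound $\beta_i(S/I)\le\binom Ni$ and the upper bound theorem of Bayer, Peeva and Sturmfels \cite[Theorem~6.3]{BPS}, which gives $\beta(S/I)=O(N^{\lfloor n/2\rfloor})$ for fixed $n$. Other bounds involve the degrees of the syzygies together with the big height \cite{CDS}, or assume several linear steps \cite{DHS}. Our first result says that, up to a logarithmic factor in the exponent, the number of variables can be replaced by the big height.

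\medskip

\noindent{\bf Theorem~\ref{thm:height}.}
{\it Let $I$ be a non-principal monomial ideal, and set $p:=h(1+\ln(N/h))$. Every multidegree in the minimal free resolution of $I$ is that of the least common multiple of at most $h$ generators. Moreover
$$
\pd(S/I)\le p\qquad\text{and}\qquad\beta(S/I)\le N^{h(8+5\ln p)}.
$$}

The first assertion is sharp, the bound on $\pd(S/I)$ is sharp up to a constant factor, and for $N\ge h^2$ the last exponent is sharp up to a factor $O(\ln p)$ (Example~\ref{ex:cube}).

The main consequence concerns the $\ZZ^n$-graded Hilbert series $\cK(I)/\prod_i(1-x_i)$ of $S/I$. Its numerator, the {\em $K$-polynomial}
$$
\cK(I)=\sum_{i,\ba}(-1)^i\beta_{i,\ba}(S/I)\,x^\ba,
$$
is independent of $\kk$. If $s$ monomials occur in $\cK(I)$, then of course $s\le\beta(S/I)$. An inequality in the other direction is not evident. Syzygies of opposite parity cancel in $\cK(I)$, and $s$ also ignores the size of the coefficients that remain.

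\medskip

\noindent{\bf Theorem~\ref{thm:hilbert} and Proposition~\ref{prop:lower}.}
{\it Let $I$ be a non-principal monomial ideal whose $K$-polynomial has $s$ terms, and set $\sigma:=\log_2s$. Over every field,
$$
\pd(S/I)\le\sigma^2\qquad\text{and}\qquad\log_2\beta(S/I)\le\sigma^2(8+10\ln\sigma).
$$
On the other hand, there are ideals with $s$ arbitrarily large for which both left-hand sides are at least a constant times $\sigma^{\log_34}$.}

\medskip

In particular, a change of the field increases the size of the minimal resolution at most quasi-polynomially. Regularity of a supporting complex can also be had at a quasi-polynomial price.

\medskip

\noindent{\bf Theorem~\ref{thm:regular}.}
{\it With the notation above, there is a regular CW complex of dimension at most $p$, with at most $9N^{2p+2}\le 9s^{2\sigma^2+2}$ cells, which supports a free resolution of $I$ over every field.}

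\medskip

Several ideas are borrowed from the theory of Boolean functions, where $s$ is the sparsity of a monotone function. Lov\'asz and Saks \cite{LS} bounded the associated communication complexity by $O((\log s)^2)$, and Theorem~\ref{thm:hilbert} may be seen as a homological counterpart of their result. Lemma~\ref{lem:witness} adapts the classical proof that decision tree depth is at most the product of the two certificate complexities (see \cite{BdW}). Lemma~\ref{lem:dim} adapts the hitting set argument of Knop, Lovett, McGuire and Yuan \cite{KLMY}. The connection between decision trees and homology is due to Kahn, Saks and Sturtevant \cite{KSS}. The main new step is Proposition~\ref{prop:rank}, which bounds the ranks of homology groups by the number of places where homology can occur. Its proof uses random orderings, as does the construction of short inclusion-exclusion formulas in \cite{GMPST}.

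\section{Preliminaries}\label{sec:prel}

From now on $I$ is a monomial ideal which is not principal, and $N$, $h$, $s$ are as in Section~\ref{sec:intro}. We have
$$
2\le h\le\pd(S/I)\le N.
$$
Indeed, an ideal whose associated primes all have height one is principal, the height of an associated prime never exceeds the projective dimension, and the Taylor resolution has length $N$.

The following facts allow us to pass to squarefree ideals.

\begin{lem}[{cf. \cite{GPW}, \cite[Corollary~2.6]{Fa}}]\label{lem:pol}
Let $I'$ be the standard polarization of $I$. Depolarization is an isomorphism from the lcm-lattice of $I'$ to that of $I$, and it preserves the multigraded Betti numbers. The ideals $I$ and $I'$ have the same invariants $N$, $h$ and $s$.
\end{lem}

A {\em simplicial complex} on a finite set $V$ is a family $\gD\subseteq2^V$ which contains all subsets of its members. We do not require singletons to be faces. We distinguish the void complex, which has no homology, from the complex $\{\void\}$, for which $\wH_{-1}=\kk$. For disjoint subsets $Z,U\subseteq V$, set
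$$
\gD(Z,U):=\{\tau\subseteq U\mid Z\cup\tau\in\gD\},\qquad
b_k(Z,U):=\dim_\kk\wH_{k-1}(\gD(Z,U);\kk).
$$
Thus $b_k$ refers to faces with $k$ elements. We always have $b_0(Z,U)\le1$, and $b_k(Z,\void)=0$ for $k\ge1$. We call the pair $(Z,U)$ {\em essential} if $b_k(Z,U)\ne0$ for some $k$. We abbreviate $Z\cup\{v\}$ and $U\setminus\{v\}$ to $Z+v$ and $U-v$.

\begin{lem}\label{lem:basic}
Let $Z,U\subseteq V$ be disjoint.
\begin{enumerate}
\item For $v\in U$, we have $b_k(Z,U)\le b_k(Z,U-v)+b_{k-1}(Z+v,U-v)$.
\item If $(Z,U)$ is essential, then $Z\in\gD$. If in addition $U\ne\void$, then $Z\cup U$ contains a minimal nonface of $\gD$, and this nonface meets $U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In the augmented chain complex of $\gD(Z,U)$, the faces avoiding $v$ span that of $\gD(Z,U-v)$. The quotient is that of $\gD(Z+v,U-v)$, shifted by one. Now use the long exact sequence.

(2) If $Z\notin\gD$, then $\gD(Z,U)$ is void. If $U\ne\void$ and $Z\cup U\in\gD$, then it is a simplex with at least one vertex. In neither case is there any homology. Finally, no nonface is contained in the face $Z$.
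\end{proof}

Now let $I$ be squarefree, put $V:=\{1,\dots,n\}$, and write $x_W:=\prod_{v\in W}x_v$ for $W\subseteq V$. Consider
$$
\gD_I:=\{Z\subseteq V\mid x_{V\setminus Z}\in I\}.
$$
Its facets are the complements of the supports of the $N$ generators. A set $M$ is a nonface exactly when $(x_v\mid v\in M)\supseteq I$. Hence the minimal nonfaces correspond to the minimal primes of $I$, and the largest of them has $h$ elements.

\begin{prop}[{Hochster, see \cite[Theorem~1.34]{MS}}]\label{prop:hochster}
All the multidegrees in the minimal free resolution of a squarefree ideal $I$ are squarefree. For $W\subseteq V$ and $k\ge0$,
$$
\beta_{k+1,W}(S/I)=\beta_{k,W}(I)=b_k(V\setminus W,W),
$$
where $b_k$ is computed for $\gD_I$.
\end{prop}

Sorting the monomials outside $I$ by their supports, we also get
\begin{equation}\label{eq:K}
\cK(I)=\sum_{x_W\notin I}x_W\prod_{v\notin W}(1-x_v).
\end{equation}
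Thus $1-\cK(I)$ is the unique multilinear polynomial whose value at the characteristic vector of $W$ is $1$ if $x_W\in I$, and $0$ otherwise.

Finally we recall the acyclicity criterion for cellular resolutions. For a labeled CW complex $X$ and $\bc\in\NN^n$, let $X_{\le\bc}$ be the subcomplex of the cells whose labels are at most $\bc$. Its cellular chain complex over $\kk$ is the degree $\bc$ part of the associated complex of $S$-modules. This gives the following.

\begin{prop}[{cf. \cite[Proposition~1.2]{BS}, \cite{BaWe}}]\label{prop:criterion}
Suppose that $X_{\le\bc}$ is empty for $x^\bc\notin I$, and is nonempty and acyclic over $\ZZ$ for $x^\bc\in I$. Then $X$ supports a free resolution of $I$ over every field.
\end{prop}

\section{The minimal resolution of an ideal of given big height}\label{sec:height}

The aim of this section is to bound the numbers $b_k(Z,U)$ for a complex $\gD$ with $N$ facets whose minimal nonfaces have at most $h$ elements, where $h\ge1$. We determine in turn where homology can occur, in which degrees, and with what rank.

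\begin{lem}\label{lem:witness}
For each essential pair $(Z,U)$, there are facets $F_1,\dots,F_h$ of $\gD$, not necessarily distinct, whose intersection contains $Z$ and is disjoint from $U$.
\end{lem}
\begin{proof}
Set $(Z_0,U_0):=(Z,U)$. Given an essential pair $(Z_{i-1},U_{i-1})$, choose a facet $F_i\supseteq Z_{i-1}$ and put $U_i:=U_{i-1}\cap F_i$. Apply Lemma~\ref{lem:basic} (1) to the vertices of $U_{i-1}\setminus U_i$, one after another. This yields a set $Z_i$ with
$$
Z_{i-1}\subseteq Z_i\subseteq Z_{i-1}\cup(U_{i-1}\setminus U_i)
$$
such that $(Z_i,U_i)$ is essential. Every $F_i$ contains $Z$, so it remains to show that $U_h=U\cap F_1\cap\dots\cap F_h$ is empty.

Suppose it is not. By Lemma~\ref{lem:basic} (2), some minimal nonface $M\subseteq Z_h\cup U_h$ meets $U_h$. For $1\le i\le h$ we have $M\subseteq Z_{i-1}\cup U_{i-1}$, $Z_{i-1}\subseteq F_i$ and $M\not\subseteq F_i$. Hence $M$ meets $U_{i-1}\setminus U_i$. So $M$ meets $h+1$ pairwise disjoint sets, although $\#M\le h$.
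\end{proof}

Define $\varphi(t):=t$ for $0\le t\le h$, and $\varphi(t):=h(1+\ln(t/h))$ for $t\ge h$. The derivative $\min\{1,h/t\}$ of $\varphi$ is positive and non-increasing. Hence, for each integer $r\ge1$,
\begin{equation}\label{eq:phi}
\varphi(r)-\varphi(r-\lceil r/h\rceil)\ge\lceil r/h\rceil\cdot\min\{1,h/r\}\ge1.
\end{equation}

\begin{lem}\label{lem:dim}
Let $r(Z)$ be the number of facets of $\gD$ containing $Z$. If $b_k(Z,U)\ne0$, then $k+1\le\varphi(r(Z))$.
\end{lem}
\begin{proof}
We use induction on $\#U$. Note that $r:=r(Z)\ge1$. If $U=\void$, then $k=0$ and $\varphi(r)\ge1$. Otherwise take a minimal nonface $M\subseteq Z\cup U$. Each facet containing $Z$ misses a vertex of $M\cap U$. Therefore some $v\in M\cap U$ satisfies $r(Z+v)\le r-\lceil r/h\rceil$.

If $b_k(Z,U-v)\ne0$, the induction hypothesis gives the claim. If not, then $b_{k-1}(Z+v,U-v)\ne0$ by Lemma~\ref{lem:basic} (1). The induction hypothesis and \eqref{eq:phi} then give $k\le\varphi(r(Z+v))\le\varphi(r)-1$.
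\end{proof}

The next proposition holds for an arbitrary simplicial complex. We put $\eta_k:=\sum_{j=1}^k1/j$.

\begin{prop}\label{prop:rank}
Let $\cW$ be a family of at most $m$ subsets of $V$, where $m\ge1$. Assume that for each essential pair $(Z,U)$, some $W\in\cW$ contains $Z$ and is disjoint from $U$. Then
$$
b_k(Z,U)\le8^k\,(k!)^2\,m^{2\eta_k}
$$
for all disjoint $Z,U\subseteq V$ and all $k\ge0$.
\end{prop}

In the proof we pass $k$ times to the link of a vertex. Each vertex is taken from a pool of equally good candidates, and some of the unused candidates are kept in $U$ during the later steps. A member of $\cW$ then has to contain the chosen vertices and avoid those that were kept. For suitable choices this forces the $j$-th pool to have at most about $m^{1/j}$ elements.

\begin{proof}
Set $(Z_0,U_0):=(Z,U)$. We may assume that $k\ge1$ and $b_k(Z_0,U_0)>0$. For $j=1,\dots,k$ we shall construct
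\begin{itemize}
\item a nonempty set $U'_j\subseteq U_{j-1}$, whose cardinality is denoted by $u_j$,
\item a subset $A_j\subseteq U'_j$ with $\#A_j>u_j/2$, and
\item an enumeration $a_{j,0},a_{j,1},\dots,a_{j,\#A_j-1}$ of $A_j$.
\end{itemize}
Then we set $Z_j:=Z_{j-1}+a_{j,0}$ and $U_j:=U'_j-a_{j,0}$, so that $u_1>u_2>\cdots$. For $W\in\cW$, put $\ell_j(W):=0$ if $a_{j,0}\notin W$. If $a_{j,0}\in W$, let $\ell_j(W)$ be the least $t\ge1$ with $a_{j,t}\in W$, or $\#A_j$ if there is no such $t$. We require the following.
\begin{enumerate}
\item[(a)] $b_{k-j}(Z_j,U_j)\ge b_{k-j+1}(Z_{j-1},U_{j-1})\big/\big(u_j(u_j+1)\big)$.
\item[(b)] $a_{i,t}\in U_j$ whenever $i\le j$ and $1\le t\le u_j/(2j)$.
\item[(c)] $\sum_{W\in\cW}\prod_{i=1}^j\ell_i(W)\le m$.
\end{enumerate}
The elements in (b) exist because $u_j/(2j)\le u_i/2<\#A_i$. For $j=0$, condition (c) just says that $\#\cW\le m$.

Suppose that the first $j-1$ steps have been carried out, and put $b:=b_{k-j+1}(Z_{j-1},U_{j-1})$. By (a) we have $b>0$. For $0\le u\le\#U_{j-1}$, let
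$$
P(u):=\{a_{i,t}\mid i<j,\ 1\le t\le u/(2j)\}.
$$
These sets increase with $u$, and $\#P(u)<u/2$ for $u\ge1$. Condition (b) for the previous step gives $P(\#U_{j-1})\subseteq U_{j-1}$.

Start with $Y:=U_{j-1}$, and write $u$ for the current cardinality of $Y$. As long as there is a vertex $v\in Y\setminus P(u)$ with
\begin{equation}\label{eq:small}
b_{k-j}(Z_{j-1}+v,\,Y-v)<\frac{b}{u(u+1)},
\end{equation}
remove such a vertex from $Y$. The inclusion $P(u)\subseteq Y$ is preserved. By Lemma~\ref{lem:basic} (1), each removal lowers $b_{k-j+1}(Z_{j-1},Y)$ by less than $b/(u(u+1))$. Since $\sum_{u\ge1}1/(u(u+1))=1$, this Betti number stays positive. As $k-j+1\ge1$, the set $Y$ never becomes empty.

Let $U'_j$ be the set at which the process stops, and put $A_j:=U'_j\setminus P(u_j)$. Then $\#A_j>u_j/2$. No vertex of $A_j$ satisfies \eqref{eq:small}, so (a) holds for every enumeration of $A_j$. So does (b), because $U_j$ contains both $P(u_j)$ and $A_j-a_{j,0}$.

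To obtain (c), enumerate $A_j$ uniformly at random. Let $a:=\#A_j$, fix $W\in\cW$, and let $w:=\#(W\cap A_j)$. If $w=0$, then $\ell_j(W)=0$. Otherwise $a_{j,0}\in W$ with probability $w/a$. Given this event, $\ell_j(W)$ is the minimum of $Q\cup\{a\}$ for a uniformly random $(w-1)$-subset $Q$ of $\{1,\dots,a-1\}$, and this minimum has mean $a/w$. In both cases the expectation of $\ell_j(W)$ is at most $1$. Hence some enumeration does not increase the sum in (c). This completes the construction.

Now fix $j$. The pair $(Z_j,U_j)$ is essential by (a), so some $W\in\cW$ contains $Z_j$ and avoids $U_j$. This $W$ contains $a_{1,0},\dots,a_{j,0}$, and (b) shows that $\ell_i(W)>u_j/(2j)$ for all $i\le j$. By (c), we get $(u_j/(2j))^j\le m$, that is, $u_j\le2j\,m^{1/j}$. Multiplying the inequalities (a), and using $b_0(Z_k,U_k)\le1$, we conclude that
$$
b_k(Z_0,U_0)\le\prod_{j=1}^k2u_j^2\le\prod_{j=1}^k8j^2m^{2/j}=8^k\,(k!)^2\,m^{2\eta_k}.
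$$
\end{proof}

The three statements combine to give the main theorem of this section.

\begin{thm}\label{thm:height}
Let $I$ be a non-principal monomial ideal with $N$ generators and big height $h$, and set $p:=h(1+\ln(N/h))$. Over every field, the following hold.
\begin{enumerate}
\item If $\beta_{k,\ba}(I)\ne0$, then $x^\ba$ is the least common multiple of at most $h$ elements of $G(I)$. In particular, at most $N^h$ multidegrees occur.
\item $\pd(S/I)\le p$.
\item $\beta_k(I)\le8^k\,(k!)^2\,N^{h(1+2\eta_k)}$ for all $k\ge0$.
\item $\beta(S/I)\le N^{h(8+5\ln p)}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pol} we may assume that $I$ is squarefree. We work with $\gD_I$ and use Proposition~\ref{prop:hochster}.

(1) If $\beta_{k,W}(I)\ne0$, then $(V\setminus W,W)$ is essential. By Lemma~\ref{lem:witness}, $V\setminus W$ is an intersection of at most $h$ facets. So $W$ is the union of the supports of at most $h$ generators.

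(2) This is Lemma~\ref{lem:dim}, since $r(Z)\le N$ and $\varphi(N)=p$.

(3) Let $\cW$ consist of the intersections $F_1\cap\dots\cap F_h$ of facets. By Lemma~\ref{lem:witness}, we can apply Proposition~\ref{prop:rank} with $m=N^h$. Thus $\beta_{k,W}(I)\le8^k(k!)^2N^{2h\eta_k}$. Now sum over the multidegrees, using (1).

(4) Put $t:=h\ln N$. Since $2\le h\le N$, we have
$$
2\le p\le h(1-\ln2+\ln N)\le\tfrac32\,t.
$$
By (2), at most $p+1\le e^p$ of the numbers $\beta_i(S/I)$ are nonzero, and (3) is needed only for $k<p$, where $\eta_k\le1+\ln p$. Therefore
$$
\ln\beta(S/I)\le p(1+\ln8)+2p\ln p+t(3+2\ln p)\le t(8+5\ln p).
$$
\end{proof}

\begin{exmp}\label{ex:cube}
The ideal $J=(x_1,y_1)\cdots(x_r,y_r)$ has $2^r$ generators and big height $2$. Its minimal resolution is the tensor product of those of the factors, and is supported by the $r$-cube. Let $I$ be the sum of $g$ copies of $J$ in disjoint sets of variables. Then $N=2^rg$ and $h=2g$. The top multidegree of the resolution involves all the variables, so it is not the least common multiple of fewer than $h$ generators. Furthermore
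\begin{gather*}
\pd(S/I)=g(r+1)=h\left(1+\tfrac12\log_2(N/h)\right)>0.72\,p,\\
\beta(S/I)=(3^r+1)^g>(2N/h)^{0.79\,h}.
\end{gather*}
\end{exmp}

\section{The minimal resolution of an ideal with a short $K$-polynomial}\label{sec:hilbert}

We now show that the number $s$ of terms of $\cK(I)$ controls both parameters of Theorem~\ref{thm:height}.

\begin{lem}\label{lem:s}
We have $N<s$ and $2^h\le s$.
\end{lem}
\begin{proof}
The constant term of $\cK(I)$ is $1$, and each element of $G(I)$ occurs with coefficient $-1$. So $N<s$. For the second inequality we may assume that $I$ is squarefree. Let $(x_v\mid v\in M)$ be a minimal prime of $I$ with $\#M=h$. Substitute $x_v=1$ in \eqref{eq:K} for all $v\notin M$. Only the sets $W\supseteq V\setminus M$ contribute, and by the minimality of $M$ the only one with $x_W\notin I$ is $V\setminus M$. So the result is $\prod_{v\in M}(1-x_v)$, which has $2^h$ terms. The substitution cannot increase the number of terms.
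\end{proof}

\begin{thm}\label{thm:hilbert}
Let $I$ be a non-principal monomial ideal whose $K$-polynomial has $s$ terms, and set $\sigma:=\log_2s$. Then $p\le\sigma^2$. Over every field, the minimal free resolution of $I$ involves at most $2^{\sigma^2}$ multidegrees, and
$$
\pd(S/I)\le\sigma^2,\qquad\log_2\beta(S/I)\le\sigma^2(8+10\ln\sigma).
$$
\end{thm}
\begin{proof}
By Lemma~\ref{lem:s}, we have $2\le h\le\sigma$ and $N<s$, so $N^h\le2^{\sigma^2}$. The function $t\mapsto t(1+\ln(s/t))$ increases for $t\le s$. Hence
$$
p\le\sigma(1+\sigma\ln2-\ln\sigma)\le\sigma^2,
$$
where the last step uses $1-\ln\sigma\le(1-\ln2)\sigma$ for $\sigma\ge2$. Now apply Theorem~\ref{thm:height}.
\end{proof}

Since $s$ is at most the total Betti number over any field, we can compare different characteristics.

\begin{cor}\label{cor:fields}
Let $B$ and $B'$ be the values of $\beta(S/I)$ over two fields, and set $\lambda:=\log_2B$. Then $\log_2B'\le\lambda^2(8+10\ln\lambda)$.
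\end{cor}

Next we show that no polynomial in $s$ bounds $\beta(S/I)$. For a finitely generated multigraded module $E$ over a polynomial ring, put
$$
P_E(z):=\sum_i\beta_{i,(1,\dots,1)}(E)\,z^i.
$$

\begin{lem}\label{lem:subst}
Let $I\subset\kk[x_1,\dots,x_n,y]$ and $J\subset\kk[y_1,\dots,y_r]$ be squarefree monomial ideals, where $r\ge1$. Let $I'\subset S':=\kk[x_1,\dots,x_n,y_1,\dots,y_r]$ be obtained from $I$ by substituting $J$ for $y$. Then $P_{I'}=P_I\,P_J$.
\end{lem}
\begin{proof}
Put $I_0:=I\cap S$ and $I_1:=(I:y)\cap S$, so that $I'=I_0S'+I_1JS'$. There is an exact sequence
$$
0\longrightarrow I_0S'\longrightarrow I'\longrightarrow(I_1/I_0)\otimes_\kk J\longrightarrow0.
$$
No multidegree in the minimal resolution of $I_0S'$ involves $y_1$. By the K\"unneth formula, $P_{I'}=P_{I_1/I_0}\,P_J$. The case $J=(y)$ shows that $P_{I_1/I_0}=P_I$.
\end{proof}

Let $J_0:=(x)\subset\kk[x]$. Given $J_d$, take four copies $A,B,C,D$ of it in disjoint sets of variables, and put
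$$
J_{d+1}:=AB+AC+AD+BCD.
$$
So $J_d$ is a squarefree ideal in a polynomial ring $S_d$ with $4^d$ variables. The corresponding Boolean function is the iterated quaternary majority function, which is used in \cite{KRS} to separate two measures of query complexity.

\begin{prop}\label{prop:lower}
Let $s_d$ be the number of terms of $\cK(J_d)$, and put $e_d:=(4^d-1)/3$. Over every field,
$$
s_d\le7^{3^d/2},\qquad\pd(S_d/J_d)>2e_d,\qquad\beta(S_d/J_d)>2^{e_d}.
$$
Hence $s_d\to\infty$, and both $\pd(S_d/J_d)$ and $\log_2\beta(S_d/J_d)$ are at least $c\,(\log_2s_d)^{\log_34}$ for an absolute constant $c>0$.
\end{prop}
\begin{proof}
Put $g_d:=1-\cK(J_d)$. By the remark after \eqref{eq:K},
$$
g_1=x_1(x_2+x_3+x_4)-x_1(x_2x_3+x_2x_4+x_3x_4)+x_2x_3x_4,
$$
and $g_{d+1}$ is obtained by substituting four copies of $g_d$ into $g_1$. The polynomial $g_1$ has seven terms, each of degree at most $3$. So the number $t_d$ of terms of $g_d$ satisfies $t_0=1$ and $t_{d+1}\le7t_d^3$. It follows that $t_d\le7^{(3^d-1)/2}$ and $s_d=t_d+1\le7^{3^d/2}$.

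The complex $\gD_{J_1}$ is the disjoint union of a point and the boundary of a triangle. Thus $P_{J_1}=z+z^2$ by Proposition~\ref{prop:hochster}. Four applications of Lemma~\ref{lem:subst} give $P_{J_{d+1}}=(z+z^2)\,P_{J_d}^4$. Since $P_{J_0}=1$, we get $P_{J_d}=(z+z^2)^{e_d}$, which proves the two lower bounds. Finally, $s_d\to\infty$ by Theorem~\ref{thm:hilbert}.
\end{proof}

\section{A regular CW complex supporting a resolution of an arbitrary monomial ideal}\label{sec:regular}

In this section we set $q:=\lfloor p\rfloor-1$, so that $q\ge1$, and $R:=\binom N{q+2}$. Let $T$ be the full simplex on $G(I)$, with each face labeled by the exponent of the least common multiple of its vertices. It supports the Taylor resolution. We shall keep its $q$-skeleton $T^{(q)}$, and kill the $q$-cycles of this skeleton by attaching further cells along embedded spheres.

For $\ba\ne0$, let $C^\ba$ be the complex of free abelian groups spanned by the faces with label exactly $\ba$. Its differential is the simplicial boundary, with the faces of smaller label discarded. For every field we have $H_j(C^\ba\otimes\kk)=\Tor^S_j(I,\kk)_\ba$, and this vanishes for $j>q$ by Theorem~\ref{thm:height} (2). By the universal coefficient theorem,
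\begin{equation}\label{eq:vanish}
H_j(C^\ba)=0\qquad\text{for }j>q.
\end{equation}
Let $\Lambda^\ba\subseteq C^\ba_{q+1}$ be the group of cycles. By \eqref{eq:vanish}, it is also the group of boundaries. The {\em norm} of a chain is the sum of the absolute values of its coefficients.

\begin{lem}\label{lem:complement}
Let $t\in G(I)$ divide $x^\ba$. There is a decomposition $C^\ba_{q+1}=\Lambda^\ba\oplus D^\ba$ in which $D^\ba$ has a basis of chains that have norm at most $R(q+3)^2$ and involve only faces containing $t$.
\end{lem}
\begin{proof}
Let $r\le R$ be the rank of $C^\ba_{q+1}$. Choose boundaries $v_1,\dots,v_l$ of $(q+2)$-faces forming a basis of $\Lambda^\ba\otimes\QQ$. Extend them by single faces $v_{l+1},\dots,v_r$ to a basis of $C^\ba_{q+1}\otimes\QQ$. Each $v_i$ has norm at most $q+3$.

For each $i$, take an integral chain $w_i=\sum_{j\le i}c_jv_j$ with $c_j\in\QQ$ and with $c_i>0$ as small as possible. Then $c_i\le1$, and we can arrange that $0\le c_j<1$ for $j<i$. So $w_i$ has norm at most $R(q+3)$. By division with remainder and induction, $w_1,\dots,w_i$ is a basis of the group of integral chains in the rational span of $v_1,\dots,v_i$. For $i=l$ this group is $\Lambda^\ba$, because $\Lambda^\ba$ is a kernel.

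Let $t*\tau$ denote the cone over an oriented face $\tau$, which is zero if $t\in\tau$. For $\tau$ with label $\ba$, the chain $\tau-\partial(t*\tau)$ of $C^\ba$ is a signed sum of at most $q+2$ faces containing $t$. It is congruent to $\tau$ modulo $\Lambda^\ba$. So we can take the chains $w_i-\partial(t*w_i)$ with $i>l$ as a basis of $D^\ba$.
\end{proof}

For each label $\ba$ we fix such a decomposition and such a basis. We regard the elements of $D^\ba$ as simplicial chains of $T$.

\begin{lem}\label{lem:basis}
If $x^\bc\in I$, then the simplicial boundary maps $\bigoplus_{\ba\le\bc}D^\ba$ isomorphically onto $\wH_q(T^{(q)}_{\le\bc};\ZZ)$.
\end{lem}
\begin{proof}
The augmented chain complex of the simplex $T_{\le\bc}$ is exact. The chains of dimension at most $q$, together with $\bigoplus_{\ba\le\bc}D^\ba$, form a subcomplex of it. The quotient is filtered by the labels, with the pieces
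$$
\cdots\longrightarrow C^\ba_{q+3}\longrightarrow C^\ba_{q+2}\longrightarrow C^\ba_{q+1}/D^\ba\longrightarrow0.
$$
These are exact by \eqref{eq:vanish} and the choice of $D^\ba$. Hence the subcomplex is exact, which gives the assertion.
\end{proof}

\begin{lem}\label{lem:attach}
Let $w=\tau_1+\dots+\tau_M$, where $M\ge1$ and the $\tau_i$ are oriented $(q+1)$-faces of $T_{\le\ba}$, not necessarily distinct, with a common vertex $t$. One can enlarge $T^{(q)}_{\le\ba}$ to a regular CW complex $X_w$ by adding at most $2^{q+3}M$ cells of dimension at most $q+1$, so that $H_*(X_w,T^{(q)}_{\le\ba};\ZZ)$ is infinite cyclic, with a generator of degree $q+1$ whose boundary is $\partial w$.
\end{lem}
\begin{proof}
Let $B$ be the simplicial complex on new vertices with the facets
$$
\rho_i:=\{v_0,v_i,v_{i+1},\dots,v_{i+q}\}\qquad(1\le i\le M).
$$
Each $\rho_{i+1}$ is glued to the union of its predecessors along one boundary facet. So $B$ is a stacked $(q+1)$-ball, and $\partial B$ is a $q$-sphere. Orient the $\rho_i$ coherently. Choose bijections $\rho_i\to\tau_i$ which preserve the orientations and send $v_0$ to $t$. This is possible because $q\ge1$.

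Let $E$ be obtained from disjoint copies of the spheres $\partial\rho_i$ by identifying their vertices $v_0$. The bijections and the inclusions define simplicial maps
$$
T^{(q)}_{\le\ba}\longleftarrow E\longrightarrow B^{(q)},
$$
both injective on each simplex. Their double mapping cylinder $X'$ is therefore a regular CW complex. Its new cells are the faces of $B^{(q)}$ and the prisms over the faces of $E$.

Since $B$ is contractible, the reduced homology of $B^{(q)}$ is free on the cycles $\partial\rho_i$. So $E\to B^{(q)}$ is an isomorphism in homology, and hence so is the inclusion $T^{(q)}_{\le\ba}\to X'$. In $X'$, the fundamental cycle $\sum_i\partial\rho_i$ of $\partial B$ is homologous to $\partial w$. We obtain $X_w$ by attaching one $(q+1)$-cell along the embedded sphere $\partial B$. In all, we have added at most $2M(2^{q+2}-2)+1$ cells.
\end{proof}

\begin{thm}\label{thm:regular}
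Let $I$ be a non-principal monomial ideal. There is a labeled regular CW complex $X$ which supports a free resolution of $I$ over every field, has dimension at most $p\le\sigma^2$, and has at most
$$
9N^{2p+2}\le9s^{2\sigma^2+2}
$$
cells.
\end{thm}
\begin{proof}
For each $\ba$ and each basis element $w$ of $D^\ba$, add to $T^{(q)}$ the cells given by Lemma~\ref{lem:attach}, and label all of them by $\ba$. We use separate cells for different $w$. The result $X$ is a labeled regular CW complex of dimension at most $q+1\le p$.

All labels are exponents of monomials in $I$. So $X_{\le\bc}$ is empty if $x^\bc\notin I$. If $x^\bc\in I$, then $X_{\le\bc}$ is the union of $T^{(q)}_{\le\bc}$ and the complexes $X_w$ with $w\in D^\ba$ and $\ba\le\bc$. The reduced homology of $T^{(q)}_{\le\bc}$ is concentrated in degree $q$. By Lemma~\ref{lem:attach}, the homology of the pair $(X_{\le\bc},T^{(q)}_{\le\bc})$ is $\bigoplus_{\ba\le\bc}D^\ba$, placed in degree $q+1$. The connecting map is an isomorphism by Lemma~\ref{lem:basis}. Thus $X_{\le\bc}$ is acyclic over $\ZZ$, and Proposition~\ref{prop:criterion} applies.

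There are at most $R$ basis elements $w$ in all, and $R\le N^{q+2}/(q+2)!$. By Lemmas~\ref{lem:complement} and \ref{lem:attach}, the number of cells is at most
$$
N^{q+1}+2^{q+3}(q+3)^2R^2\le9N^{2q+4}\le9N^{2p+2}.
$$
The bounds in terms of $s$ follow from $N<s$ and $p\le\sigma^2$.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:hilbert} can be stated without any reference to ideals. Meshulam \cite{Me} proved that a finite lattice whose proper part has homology in degree $i-2$ has at least $2^i$ elements. The next corollary shows that at least $2^{\sqrt i}$ of these elements lie in the support of the M\"obius function $\mu(\hat0,-)$.

\begin{cor}\label{cor:lattice}
Let $L$ be a finite lattice with at least two atoms. Let $s$ be the number of $y\in L$ with $\mu(\hat0,y)\ne0$, and put $\sigma:=\log_2s$. Then $\wH_{i-2}((\hat0,y);\kk)=0$ for all $y>\hat0$ and $i>\sigma^2$, and
$$
\sum_{y>\hat0}\sum_i\dim_\kk\wH_i((\hat0,y);\kk)\le2^{\sigma^2(8+10\ln\sigma)}.
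$$
\end{cor}
\begin{proof}
Take a variable $x_z$ for each $z\in L$, and let $I$ be generated by the monomials $\prod_{z\not\ge a}x_z$, where $a$ runs over the atoms. The lcm-lattice of $I$ is isomorphic to the lattice $L'$ of joins of atoms of $L$. Sending each element to the join of the atoms below it is a homotopy equivalence from $(\hat0,y)$ to $(\hat0,y)\cap L'$. If $y\notin L'$, the latter poset has a greatest element, so it is contractible. If $y\in L'$, its homology gives the Betti numbers of $S/I$ in the corresponding multidegree \cite[Theorem~2.1]{GPW}. Hence the nonzero coefficients of $\cK(I)$ are the nonzero values $\mu(\hat0,y)$, and Theorem~\ref{thm:hilbert} applies.
\end{proof}

\begin{rem}
(1) Theorem~\ref{thm:height} applies to some non-monomial ideals. Suppose that a homogeneous prime ideal $P$ of height $h\ge2$ has a squarefree initial ideal with $N$ generators. This initial ideal is equidimensional \cite{KS}, so its big height is $h$. By semicontinuity, the bounds (2)--(4) of Theorem~\ref{thm:height} hold for $P$.

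(2) The resolution of Theorem~\ref{thm:regular} is usually not minimal, and by \cite{RW,V} this cannot be avoided. We make no claim that its cells are polytopes, so the theorem says nothing on the question of polytopality raised in \cite{OY}.
\end{rem}

Our results show that the growth of $\beta(S/I)$ in terms of $s$ is quasi-polynomial and not polynomial. They do not give the exact exponent, which lies between $\log_34=1.26\ldots$ and $2$. We also do not know whether the factor $\ln p$ in Theorem~\ref{thm:height} is needed.

\begin{ques}
What is the least $\gamma$ such that $\log\beta(S/I)\le(\log s)^{\gamma+o(1)}$ for all monomial ideals $I$? Is $\beta(S/I)\le N^{O(h)}$?
\end{ques}

\end{document}
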